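\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of the hyperbolic slits in the Gabor frame set of B-splines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Lemvig's hyperbolic obstructions to the frame property of B-spline Gabor systems [arXiv:2601.07642]. The binomial theorem splits a B-spline into an exact partition of unity and a narrow bump. The first part has a rank deficiency found by Gr\"ochenig [arXiv:1507.08432], and the second occupies too few matrix entries to repair it. We also show that the endpoints of the slits must be removed from the statement for the B-spline of order one.
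\end{abstract}

\section{Introduction}
\label{sec:intro}

Given a window $g\in L^2(\R)$ and parameters $a,b>0$, consider the Gabor system
\[
  \cG(g,a,b)=\{e^{2\pi i bm\cdot}g(\cdot-aj) : j,m\in\Z\}.
\]
It is a \emph{frame} if, for some $A,B>0$ and every $f\in L^2(\R)$,
\[
  A\|f\|^2\le\sum_{j,m\in\Z}\bigl|\langle f,e^{2\pi i bm\cdot}g(\cdot-aj)\rangle\bigr|^2\le B\|f\|^2 .
\]
The pairs $(a,b)$ with this property form the \emph{frame set} $\cF(g)$. Our windows are the cardinal B-splines, that is, the convolution powers
\[
  N_n=N_1^{*n},\qquad N_1=\chi_{[0,1)},\qquad n\in\N .
\]

The set $\cF(N_1)$ was studied by Janssen \cite{Janssen} and determined by Dai and Sun \cite{DaiSun}. For $n\ge2$, Lemvig and Nielsen \cite{LN} showed that every rational hyperbola $ab=p/q<1$ has segments outside $\cF(N_n)$ near $b=2,3,\dots$. They conjectured further segments for $N_2$, centered at half-integer values of $b$, and Ghosh and Selvan \cite{GS} proved this conjecture. The part of $\cF(N_2)$ on the hyperbolas $ab=1/q$ has recently been determined \cite{HL,SF}.

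Throughout, $p,q,r,\mu$ are positive integers with
\begin{equation}\label{eq:parameters}
  q=r\mu,\qquad r\ge2,\qquad \gcd(p,q)=1,\qquad q-\mu+1<p<q ,
\end{equation}
and we put
\[
  a_0=\frac1\mu,\qquad b_0=\frac pr,\qquad d=p-(q-\mu+1)\ge1 .
\]
The points $(a_0,b_0)$ make up the set called $P$ in \cite{Lemvig}. They were found by Gr\"ochenig, for windows in the Feichtinger algebra $M^1(\R)$.

\begin{theorem}[Gr\"ochenig \cite{Gro}]\label{thm:points}
If $g\in M^1(\R)$ and $\sum_{z\in\Z}g(\cdot+z)=1$, then $\cG(g,a_0,b_0)$ is not a frame.
\end{theorem}

Lemvig showed that for B-splines each of these points is the center of a hyperbolic slit. The purpose of this note is to give a simpler proof of that result.

\begin{theorem}[Lemvig {\cite[Theorem 1.3]{Lemvig}}]\label{thm:main}
Let $n\in\N$, and let $a,b>0$ satisfy
\begin{equation}\label{eq:slit}
  ab=\frac pq \qquad\text{and}\qquad |b-b_0|\le\frac{d}{nq},
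\end{equation}
with strict inequality if $n=1$. Then $\cG(N_n,a,b)$ is not a frame for $L^2(\R)$.
\end{theorem}

For $n\ge2$ this is exactly the statement in \cite{Lemvig}. For $n=1$ that statement also allows equality in \eqref{eq:slit}, and in this form it is false: Remark~\ref{rem:endpoint} exhibits an endpoint at which the system is a frame.

The proof in \cite{Lemvig} starts from the Zibulski--Zeevi characterization \cite{ZZ} and the partly partition of unity lemma of \cite{LN}. From these it derives a cancellation lemma for sums of Zak transforms, in two versions according to the sign of $b-b_0$, and then it determines which of Gr\"ochenig's kernel vectors survive. We need neither lemma, no Zak transform, and no distinction of signs. Instead we split the window as $N_n=u+v$, where the translates of $u$ by $\mu a\Z$ add up to a constant and $v$ has small support. A frame requires a certain matrix $M_{N_n}=M_u+M_v$ to have rank $p$. But $M_u$ has rank at most $p-d$, and $M_v$ has at most $d-1$ nonzero entries.

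The bound for $M_u$ is Gr\"ochenig's argument for Theorem~\ref{thm:points}. The splitting is related to \cite[Lemma 3.1]{Lemvig}, which is the lemma from \cite{LN} just mentioned, and to the aliasing lemma of Hasannasab and Lemvig \cite{HL}, where a narrow B-spline appears through Poisson summation. What we add is the use of such a splitting as a low-rank perturbation, estimated by counting entries.

Section~\ref{sec:matrix} introduces the matrix and proves the facts we need about it. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and closes with a comparison to \cite{GS}. For background on Gabor frames and frame sets, see \cite{GroBook,GroMystery}.

\section{Properties of the periodization matrix}
\label{sec:matrix}

Let $ab=p/q$. All windows below are real-valued, bounded and compactly supported. For such a window $g$ and $x\in\R$, define the $p\times q$ matrix
\[
  M_g(x)=\Bigl(\,\sum_{z\in\Z}g\bigl(x+\ell/b-ja+zqa\bigr)\Bigr)_{\ell\in\Z/p\Z,\ j\in\Z/q\Z}.
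\]
It is well defined because $p/b=qa$, and it is linear in $g$. Up to the order of the columns, it is the matrix of Lyubarskii and Nes \cite{LyuNes} at frequency zero.

The first lemma is a standard necessary condition \cite{LyuNes,RonShen,ZZ}. We include a proof that also covers the discontinuous window $N_1$. It uses Parseval's identity for the $1/b$-periodizations of $f\,g(\cdot-aj)$, which gives, for any $x\in\R$,
\begin{equation}\label{eq:parseval}
  \sum_{j,m}\bigl|\langle f,e^{2\pi i bm\cdot}g(\cdot-aj)\rangle\bigr|^2
  =\frac1b\int_x^{x+1/b}\sum_{j}\Bigl|\sum_{\ell}f(t+\ell/b)\,g(t+\ell/b-ja)\Bigr|^2dt .
\end{equation}

\begin{lemma}\label{lem:frame}
If $g$ is right-continuous and $\cG(g,a,b)$ is a frame, then $\rank M_g(x)=p$ for every $x\in\R$.
\end{lemma}

\begin{proof}
A linear relation among the rows of $M_g(x)$ is a $p$-periodic sequence $c\ne0$ with
\begin{equation}\label{eq:relation}
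  \sum_{\ell\in\Z}c_\ell\, g(x+\ell/b-ja)=0\qquad\text{for all } j\in\Z .
\end{equation}
Suppose that one exists. For $L\in\N$ and $0<\varepsilon<1/b$, let $f$ equal $c_\ell$ on $x+\ell/b+[0,\varepsilon)$ for $|\ell|\le L$, and $0$ elsewhere. Insert $f$ in the lower frame inequality, use \eqref{eq:parseval}, divide by $\varepsilon$, and let $\varepsilon\to0$. This gives
\[
  Ab\sum_{|\ell|\le L}|c_\ell|^2\le\sum_{j\in\Z}\Bigl|\sum_{|\ell|\le L}c_\ell\, g(x+\ell/b-ja)\Bigr|^2 .
\]
Let $g$ vanish outside $[-R,R]$. By \eqref{eq:relation}, the inner sum is zero unless $ja$ is within $R$ of one of the two points $x\pm L/b$. So the right side is bounded independently of $L$, while the left side tends to infinity. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $x\in\R$ and $\delta=1/(qb)$.
\begin{enumerate}
\item[\textup{(i)}] If $\sum_{z\in\Z}u(\cdot+z\mu a)$ is constant, then $\rank M_u(x)\le q-\mu+1=p-d$.
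\item[\textup{(ii)}] If $v$ vanishes outside the open interval $(x,x+d\delta)$, then $\rank M_v(x)\le d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As in \cite{Gro}, add up the columns whose index lies in a given residue class modulo $\mu$. The result is $(C,\dots,C)^T$, where $C$ is the constant. Equating the sums for the $\mu$ classes gives $\mu-1$ independent relations among the $q$ columns.

(ii) Since $1/b=q\delta$ and $a=p\delta$, the $(\ell,j)$ entry is the sum of the samples $v(x+i\delta)$ over $i\equiv \ell q-jp \pmod{pq}$. As $p$ and $q$ are coprime, $i$ determines $\ell$ modulo $p$ and $j$ modulo $q$, so each sample occurs in only one entry. The samples vanish unless $1\le i\le d-1$. Hence $M_v(x)$ has at most $d-1$ nonzero entries.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h=\mu a=b_0/b$ and write $N_1=\chi+\eta$ with $\chi=\chi_{[0,h)}$. Expanding $(\chi+\eta)^{*n}$ gives
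\begin{equation}\label{eq:split}
  N_n=u+v,\qquad v=\eta^{*n},
\end{equation}
where $u$ collects the terms that contain a factor $\chi$. The translates of $\chi$ by $h\Z$ add up to $1$, so those of a convolution $\chi*w$ add up to $\int w$. Thus $\sum_z u(\cdot+zh)$ is constant.

The function $\eta$ is supported between $h$ and $1$. Hence $v$ vanishes outside a closed interval of length
\[
  n|1-h|=\frac{n|b-b_0|}{b}\le\frac{d}{qb}=d\delta .
\]
For $n=1$ this inequality is strict. For $n\ge2$ the function $v$ is continuous, so it also vanishes at the endpoints. In both cases $v$ vanishes outside some open interval $(x,x+d\delta)$. By Lemma~\ref{lem:rank},
\[
  \rank M_{N_n}(x)\le\rank M_u(x)+\rank M_v(x)\le(p-d)+(d-1)<p ,
\]
and Lemma~\ref{lem:frame} shows that $\cG(N_n,a,b)$ is not a frame.
\end{proof}

\begin{remark}\label{rem:endpoint}
Equality in \eqref{eq:slit} cannot be allowed for $n=1$. Take $(p,q,r,\mu)=(5,6,2,3)$, so that $b_0=5/2$ and $d=1$. We show that $\cG(N_1,a,b)$ \emph{is} a frame at the endpoint $(a,b)=(5/14,7/3)$.

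For $t\in\R$ and $c\in\ell^2(\Z)$, let $s_j=\sum_\ell c_\ell N_1(t+\ell/b-ja)$. By \eqref{eq:parseval}, it suffices to show that $\|s\|_2$ and $\|c\|_2$ are comparable, uniformly in $t$. Since $\ell/b-ja=(6\ell-5j)/14$, a shift of the indices reduces the problem to $0\le t<1/14$. Then $s_j$ is the sum of the $c_\ell$ with $0\le6\ell-5j\le13$. In particular $\|s\|_2\le C\|c\|_2$, and
\[
  s_{-1}=c_0+c_1,\qquad s_0=c_0+c_1+c_2,\qquad s_j=c_j+c_{j+1}\quad(j=2,3,4,5).
\]
These equations express $c_2=s_0-s_{-1}$, and then $c_3,\dots,c_6$, as fixed linear combinations of $s_{-1},\dots,s_5$. The system is invariant under $(\ell,j)\mapsto(\ell+5,j+6)$, so $\|c\|_2\le C'\|s\|_2$.
\end{remark}

\begin{remark}
For $m\in\N$, the translates of $\chi_{[0,mh)}$ by $h\Z$ also add up to a constant, and $|1-mh|=|b-mb_0|/b$. The same proof therefore gives Theorem~\ref{thm:main} with $mb_0$ in place of $b_0$. So each slit recurs infinitely often along its hyperbola.
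\end{remark}

We end with a question of length raised in \cite{Lemvig}. For $n=r=2$ and odd $\mu$, the segments of Ghosh and Selvan \cite{GS} are longer than those of Theorem~\ref{thm:main}: they have $d+1$ in place of $d$. The splitting \eqref{eq:split} recovers this gain, for all even $n$ and $r$, if we count ranks on odd vectors only. The idea of using odd combinations of rows is taken from \cite[Theorem 8]{LN} and \cite{GS}.

\begin{proposition}
Let $n$ and $r$ be even and $\mu$ odd. If $ab=p/q$ and $|b-b_0|\le(d+1)/(nq)$, then $\cG(N_n,a,b)$ is not a frame for $L^2(\R)$.
\end{proposition}

\begin{proof}
Here $q$ is even, and $p$ and $d$ are odd. In \eqref{eq:split}, replace $v$ by $v(\cdot+nh/2)$ and redefine $u=N_n-v$. Since $n/2\in\Z$, the sum $\sum_zu(\cdot+zh)$ is still constant. Now $u$ and $v$ are symmetric about $x=n/2$, so $M_u(x)$ and $M_v(x)$ are invariant under $(\ell,j)\mapsto(-\ell,-j)$. Acting on row vectors, they map the odd vectors on $\Z/p\Z$ to the odd vectors on $\Z/q\Z$. These two spaces have dimensions $(p-1)/2$ and $q/2-1$.

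An odd vector $c$ has sum zero. By the proof of Lemma~\ref{lem:rank}(i), $cM_u(x)$ then has sum zero on every residue class modulo $\mu$. The classes $1,\dots,(\mu-1)/2$ impose independent conditions on odd vectors, so the rank of $M_u(x)$ on odd vectors is at most $q/2-1-(\mu-1)/2=(p-d-2)/2$.

Next, $v(x+i\delta)=0$ for $|i|\ge(d+1)/2$. By the proof of Lemma~\ref{lem:rank}(ii), $M_v(x)$ vanishes outside the column $0$ and at most $(d-1)/2$ pairs of columns $\pm j$. So its rank on odd vectors is at most $(d-1)/2$.

The two bounds add up to $(p-3)/2<(p-1)/2$. Hence $cM_{N_n}(x)=0$ for some odd $c\ne0$, and Lemma~\ref{lem:frame} applies.
\end{proof}

\section*{Declaration of AI use}
This note was written by an AI model. None of the proofs relies on a computer calculation.

\begin{thebibliography}{99}

\bibitem{DaiSun} X.-R. Dai and Q. Sun, The $abc$-problem for Gabor systems, \emph{Mem. Amer. Math. Soc.} 244 (2016), no.~1152.

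\bibitem{GS} R. Ghosh and A. Antony Selvan, Obstructions for Gabor frames of the second order B-spline, arXiv:2310.01141.

\bibitem{GroBook} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{GroMystery} K. Gr\"ochenig, The mystery of Gabor frames, \emph{J. Fourier Anal. Appl.} 20 (2014), 865--895.

\bibitem{Gro} K. Gr\"ochenig, Partitions of unity and new obstructions for Gabor frames, arXiv:1507.08432.

\bibitem{HL} M. Hasannasab and J. Lemvig, The zero set of the Zak transform of B-splines with applications to Gabor frames, arXiv:2609.13116.

\bibitem{Janssen} A. J. E. M. Janssen, Zak transforms with few zeros and the tie, in \emph{Advances in Gabor Analysis}, Birkh\"auser, 2003.

\bibitem{Lemvig} J. Lemvig, A new family of hyperbolic slits in the Gabor frame set of B-spline generators, arXiv:2601.07642.

\bibitem{LN} J. Lemvig and K. H. Nielsen, Counterexamples to the B-spline conjecture for Gabor frames, \emph{J. Fourier Anal. Appl.} 22 (2016), 1440--1451; arXiv:1507.03982.

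\bibitem{LyuNes} Yu. Lyubarskii and P. G. Nes, Gabor frames with rational density, \emph{Appl. Comput. Harmon. Anal.} 34 (2013), 488--494.

\bibitem{RonShen} A. Ron and Z. Shen, Weyl--Heisenberg frames and Riesz bases in $L_2(\R^d)$, \emph{Duke Math. J.} 89 (1997), 237--282.

\bibitem{SF} A. Stangl and C. Frederick, The frameset of the second-order B-spline along $ab=1/q$, arXiv:2609.00481.

\bibitem{ZZ} M. Zibulski and Y. Y. Zeevi, Analysis of multiwindow Gabor-type schemes by frame methods, \emph{Appl. Comput. Harmon. Anal.} 4 (1997), 188--221.

\end{thebibliography}

\end{document}
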